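\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\claim}[1]{\par\medskip\noindent\underline{Claim #1}:}
\newcommand{\claimproof}[1]{\par\smallskip\noindent\emph{Proof of Claim #1:}}
\newcommand{\claimend}{\hfill$\dashv$\par\medskip}
\renewcommand{\phi}{\varphi}
\newcommand{\Lone}{\mathcal{L}_\mu}
\newcommand{\Ltwo}{\mathcal{L}_\mu^2}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Voc}{\mathsf{Voc}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}

\title{Optimal interpolants for the two-way modal $\mu$-calculus}
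\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kloibhofer and Venema showed that the modal $\mu$-calculus with converse modalities has Craig interpolation and Beth definability. We strengthen their theorem to Lyndon and uniform interpolation, and determine the worst-case size of the interpolants.

For formulas of size $n$, Craig interpolants, Lyndon interpolants and explicit definitions have worst-case size $2^{\Theta(n\log n)}$, whatever the alternation depth. Uniform interpolants have worst-case size $2^{\Theta(dn\log n)}$ at alternation depth $d$, and so $2^{\Theta(n^2\log n)}$ in general. Size is the cardinality of the closure. The lower bounds are unconditional, and all bounds hold both over arbitrary and over finite models.
\end{abstract}

\section{Introduction}

\paragraph{The two-way $\mu$-calculus}
Kozen's modal $\mu$-calculus $\Lone$~\cite{Kozen} adds least and greatest fixpoints to modal logic. In the two-way $\mu$-calculus $\Ltwo$ every action has a converse, so that a formula can inspect the predecessors of a state as well as its successors. Satisfiability remains in \textsc{ExpTime}~\cite{Vardi}, but the finite model property is lost. Consequence over all models and consequence over finite models are therefore different relations.

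\paragraph{Craig, Lyndon and uniform interpolation}
A Craig interpolant for $\phi\vDash\psi$ is a formula $\theta$ in the shared vocabulary with $\phi\vDash\theta\vDash\psi$. A Lyndon interpolant also respects polarities. A uniform interpolant depends only on $\phi$ and the shared symbols, and works for all $\psi$ at once.

Kloibhofer \& Venema~\cite{KV} used cyclic proofs to show that $\Ltwo$ has Craig interpolation, and hence Beth definability. They give no bound on the interpolants, and they ask about uniform interpolation, finite models and the alternation-free fragment. We treat these three questions, and we determine \emph{how large the interpolants have to be}. As usual for fixpoint logics, the size of a formula is the cardinality of its closure, which is at most its length.

\begin{theorem}\label{t:main}
Let $\vDash$ be local consequence for $\Ltwo$, either over all models or over finite models, and let $1\le d\le n$.
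\begin{enumerate}
\item If $\phi\vDash\psi$ and both formulas have size at most $n$, then they have a Lyndon interpolant of size $2^{O(n\log n)}$. An implicit definition of size $n$ has an explicit definition of size $2^{O(n\log n)}$.
\item A formula of size at most $n$ and alternation depth at most $d$ has, for every set of its symbols, a uniform Lyndon interpolant of size $2^{O(dn\log n)}$.
\item These bounds are optimal for every $d$. Some alternation-free formulas of length at most $n$ require Craig interpolants, and explicit definitions, of size $2^{\Omega(n\log n)}$. Some formulas of length at most $n$ and alternation depth at most $d$ require uniform interpolants of size $2^{\Omega(dn\log n)}$, even if a single proposition is removed and polarities are ignored.
\end{enumerate}
\end{theorem}

The implied constants are absolute. So fixpoint alternation makes uniform interpolants larger, but has no such effect on Craig interpolants. Our Lyndon condition keeps $\dia a$, $[a]$, $\dia{\breve a}$ and $[\breve a]$ apart, so one-way formulas get one-way interpolants, and we obtain the worst cases $2^{\Theta(n\log n)}$ and $2^{\Theta(n^2\log n)}$ for $\Lone$ too (Corollary~\ref{c:oneway}). Over arbitrary models, alternation-free formulas get alternation-free Lyndon interpolants (Proposition~\ref{p:af}).

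\paragraph{Our method}
The trace atoms of~\cite{KV} record the detours of the evaluation game between pairs of formulas, at a cost of quadratically many bits per node. We record only the \emph{relative order} of the ordinal signatures of the formulas, which takes $O(n\log n)$ bits. The resulting condition on branches can be checked by a deterministic Rabin automaton of size $2^{O(n\log n)}$, and by a deterministic parity automaton of size $2^{O(dn\log n)}$. The parity automaton yields uniform interpolants. For a single implication the Rabin automaton suffices, because a positional refutation can be given priorities without adding states.

The lower bounds rest on a simple observation: at one state of a model, a formula of size $m$ needs at most $m$ witnesses for its diamonds.

\paragraph{Related work}
For $\Lone$, uniform interpolation is due to D'Agostino \& Hollenberg~\cite{DH}, who use the disjunctive formulas of Janin \& Walukiewicz~\cite{JW}; our uniform interpolants have a similar shape. Afshari \& Leigh~\cite{AL} proved Lyndon interpolation for $\Lone$, and Marti \& Venema~\cite{MV} Craig interpolation for its alternation-free fragment. As noted in~\cite{KV}, the work of French~\cite{French} may give the existence of uniform interpolants for $\Ltwo$ indirectly; Benedikt, Bourhis \& Vanden Boom~\cite{BBV} construct them for related fixpoint logics. Our main contribution is the matching bounds. For logics without fixpoints, Sano~\cite{Sano} and Lyon~\cite{Lyon} prove uniform and Lyndon interpolation, respectively, in the presence of converse, and ten Cate, Kuijer \& Wolter~\cite{CKW} establish exponential bounds on interpolant size.

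We borrow several techniques. Signatures come from Streett \& Emerson~\cite{SE}, and ordinal annotations were used for $\Ltwo$ by Afshari et al.~\cite{AELMV}. Replacing values by their order type is standard for constraint temporal logic~\cite{DD}. The connection between finite models and bounded signatures is Boja\'nczyk's~\cite{Boj}. Our automata use dynamic names in the manner of Piterman~\cite{Pit} and Schewe~\cite{Sch}; see Cai \& Zhang~\cite{CZ} for a comparable Rabin determinization of parity automata. Reading a separating formula off a winning strategy is the method of Santocanale \& Arnold~\cite{SA}. The arena in Section~\ref{s:lowuni} is a layered version of that of Casares et al.~\cite{CPPST}.

\section{Preliminaries}

\subsection{Two-way modal $\mu$-calculus}

\paragraph{Syntax}
Formulas are built from $\bot,\top$, literals $p,\ol p$ and variables, using $\lor,\land,\dia a,[a],\mu x$ and $\nu x$. Each action $a$ has a converse $\breve a\ne a$, whose converse is $a$. Formulas have no free variables unless they occur as parts of larger ones. We write $\ol\phi$ for the negation of $\phi$ in negation normal form, and $\phi\to\psi$ for $\ol\phi\lor\psi$.

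The \emph{closure} of $\phi$ is the least set that contains $\phi$, the immediate subformulas of its boolean and modal members, and the unfoldings of its fixpoint members. Its cardinality is the \emph{size} $|\phi|$. The \emph{length} of $\phi$ is the number of nodes of its syntax tree. Alternation depth is defined as in~\cite{KMV}. It is at most the nesting depth of the fixpoint operators, and $\phi$ is \emph{alternation-free} if it is at most $1$.

The set $\Voc(\phi)$ consists of the propositions and actions in $\phi$ and the converses of these actions. The set $\Sym(\phi)$ of \emph{symbols} consists of the literals and modal operators in $\phi$. Here $p,\ol p,\dia a,[a],\dia{\breve a},[\breve a]$ are six unrelated symbols.

\paragraph{Semantics}
A model $\bbS$ is a Kripke model in which $R_{\breve a}$ is the converse of $R_a$. We only ever consider the finitely many actions and propositions in the vocabulary of the formulas at hand. We treat two cases together. In the \emph{general case}, $\phi\vDash\psi$ means that $\psi$ holds at every pointed model of $\phi$. In the \emph{finite case}, this is required only of finite models.

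\begin{definition}
Let $\phi\vDash\theta\vDash\psi$. Then $\theta$ is a \emph{Craig interpolant} if $\Voc(\theta)\subseteq\Voc(\phi)\cap\Voc(\psi)$, and a \emph{Lyndon interpolant} if $\Sym(\theta)\subseteq\Sym(\phi)\cap\Sym(\psi)$.

A \emph{uniform Lyndon interpolant} of $\phi$ for $\Sigma\subseteq\Sym(\phi)$ is a consequence $\theta$ of $\phi$ with $\Sym(\theta)\subseteq\Sigma$, such that $\theta\vDash\psi$ whenever $\phi\vDash\psi$ and $\Sym(\phi)\cap\Sym(\psi)\subseteq\Sigma$.

A formula $\phi(p)$ is an \emph{implicit definition} if $\phi(p)\land\phi(q)\vDash p\leftrightarrow q$ for fresh $q$. An \emph{explicit definition} for it is a formula $\theta$ with $\Voc(\theta)\subseteq\Voc(\phi)\setminus\{p\}$ and $\phi(p)\vDash p\leftrightarrow\theta$.
\end{definition}

\subsection{Parity formulas and games}

A \emph{parity formula} $\bbA$ is a finite directed graph with an initial vertex, in which each vertex $\gamma$ has a \emph{priority} $\Omega(\gamma)\in\mathbb N$ and a label. The label is a literal (no successors), $\lor$ or $\land$ (any number of successors), or a modal operator (one successor, written $\gamma^+$). The empty disjunction and conjunction are $\bot$ and $\top$.

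The evaluation game on a model has positions $(\gamma,s)$ and the usual moves. Player $\exists$ moves at disjunctions and diamonds, and $\forall$ at conjunctions and boxes. At a literal $\exists$ wins iff it is true; elsewhere a player who cannot move loses. An infinite match is won by $\exists$ iff its greatest recurring priority is even, where \emph{recurring} means occurring infinitely often.

\begin{fact}[\cite{KMV}]\label{f:tr}
A formula of size $n$ and alternation depth at most $d$, where $d\ge1$, is equivalent to a parity formula with at most $n$ vertices and priorities at most $2d$. If it is alternation-free, the priorities can be taken from $\{1,2\}$. Conversely, a parity formula with $N$ vertices is equivalent to a formula of size $O(N^2)$, which is alternation-free if the priority is constant on each strongly connected component. Neither translation introduces symbols.
\end{fact}

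The translations in~\cite{KMV} are written for one action, but they are syntactic and leave modal operators untouched. The square arises from making conjunctions and disjunctions binary.

A \emph{Rabin condition} is a finite family of pairs $(F,G)$ of sets of edges. An infinite path satisfies it if, for some pair, all but finitely many of its edges are in $F$ and infinitely many are in $G$.

\begin{fact}[\cite{EJ,GTW}]\label{f:games}
Parity games are positionally determined. In a finite game where one player has a Rabin condition, either that player has a positional winning strategy, or the opponent has a finite-memory winning strategy.
\end{fact}

\subsection{Signatures}

Until Section~\ref{s:low}, input parity formulas have at most $n$ vertices and priorities at most $2d$, where $1\le d\le n$ and $n\geq 2$.

A \emph{ranking} of a set $X$ is a sequence of total preorders ${\succeq_1}\subseteq\dots\subseteq{\succeq_{d+1}}=X\times X$. We write $\succ_j$ and $\approx_j$ for the strict and the symmetric part of $\succeq_j$, and put
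\[
{\rhd_{2j-1}}:={\succ_j}\quad(1\le j\le d),\qquad {\rhd_{2j}}:={\succeq_{j+1}}\quad(0\le j\le d).
\]
We rank $d$-tuples of ordinals by putting $\alpha\succeq_j\beta$ if $(\alpha_d,\dots,\alpha_j)\ge(\beta_d,\dots,\beta_j)$ lexicographically.

Let $m$ be a partial map from positions of the evaluation game to such tuples. A move from $(\gamma,s)$ to $u$ \emph{respects} $m$ if $m(u)$ is defined and $m(\gamma,s)\rhd_{\Omega(\gamma)}m(u)$. We call $m$ a \emph{signature} if, at positions in its domain, literals are true, all moves of $\forall$ respect $m$, and $\exists$ has a move that respects $m$ whenever it is her turn.

\begin{fact}[\cite{SE,Wal}]\label{f:sig}
A position is winning for $\exists$ iff it lies in the domain of some signature.
\end{fact}

\section{Order-based tableaux}

\subsection{Types and links}

Fix a parity formula $\bbA$. A type describes a signature at one state, and a link describes it at two adjacent states.

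\begin{definition}
A \emph{type} $t$ is a ranked set of vertices without complementary literals, with the following property: for each $\land$-vertex $\gamma\in t$ all successors $\delta$, and for each $\lor$-vertex $\gamma\in t$ some successor $\delta$, satisfy $\delta\in t$ and $\gamma\rhd_{\Omega(\gamma)}\delta$.

Consider a ranking of the disjoint union of types $t$ and $t'$ that restricts to their given rankings. It \emph{serves} a modal vertex $\gamma$ on one side if $\gamma^+$ occurs on the other side and $\gamma\rhd_{\Omega(\gamma)}\gamma^+$ holds for that occurrence. An \emph{$a$-link} from $t$ to $t'$ consists of the action $a$ and such a ranking that serves all $[a]$-vertices of $t$ and all $[\breve a]$-vertices of $t'$.
\end{definition}

If $t$ has no $[a]$-vertex, there is an $a$-link from $t$ to the empty type. We call it the \emph{idle} link.

A ranking of $k$ elements is determined by a $\succeq_1$-decreasing list of the elements, together with the least $j$ such that $\approx_j$ holds for each pair of neighbours. So there are at most $k!(d+1)^k$ rankings. Hence there are $2^{O(n\log n)}$ types, and $2^{O(n\log n)}$ links for each action.

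\begin{definition}
A \emph{branch} is a sequence $e_0e_1\cdots$, where $e_i$ is a link from $t_i$ to $t_{i+1}$. A \emph{$j$-descent} on it is a sequence $(\gamma_i)_{i\ge i_0}$ with $\gamma_i\in t_i$, such that $\gamma_i\succeq_j\gamma_{i+1}$ in $e_i$ for all $i$, and $\gamma_i\succ_j\gamma_{i+1}$ for infinitely many $i$. \emph{Ascents} are defined in the same way with the orders reversed. In the general case a branch is \emph{bad} if it has a descent. In the finite case it is \emph{bad} if it has a descent or an ascent. Other branches are \emph{good}.
\end{definition}

Changing a finite prefix does not affect goodness, and a branch whose types are eventually empty is good.

\begin{definition}
A \emph{tableau} for $\bbA$ is a directed multigraph, required to be finite in the finite case, with a type $t_x$ at each node $x$ and a link from $t_x$ to $t_y$ on each edge from $x$ to $y$, such that
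\begin{enumerate}
\item every $\dia a$-vertex of $t_x$ is served by an $a$-link on an edge leaving $x$, and
\item the links along any infinite path form a good branch.
\end{enumerate}
A \emph{joint tableau} for $\bbA$ and $\bbB$ is one graph carrying a \emph{left} tableau for $\bbA$ and a \emph{right} tableau for $\bbB$. The two links on an edge must have the same action, and the two types at a node must not contain complementary literals.
\end{definition}

\subsection{Soundness and completeness}

\begin{lemma}\label{l:totab}
Let $\bbA$ hold at $\bbS,s_0$, where $\bbS$ is finite in the finite case. There is a tableau whose nodes are the states of $\bbS$ and which has an edge with an $a$-link for each action $a$ and each pair in $R_a$. The literals in $t_s$ are true at $s$, and $t_{s_0}$ contains the initial vertex.
\end{lemma}

\begin{proof}
Take a signature $m$ defined at the initial position. Let $t_s$ consist of the $\gamma$ for which $m(\gamma,s)$ is defined, and rank types and links by the values of $m$. The local conditions restate that $m$ is a signature. A descent would give an infinite decreasing sequence in a well-order. An ascent would give infinitely many values of $m$, which is impossible if $\bbS$ is finite.
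\end{proof}

\begin{lemma}\label{l:tomod}
If a node of a joint tableau contains the initial vertices of both $\bbA$ and $\bbB$, then $\bbA$ and $\bbB$ have a common pointed model. In the finite case they have a finite one.
\end{lemma}

\begin{proof}
Unfold the tableau from that node into a tree $T$. For an edge from $x$ to $y$ with action $a$, put $(x,y)$ in $R_a$ and $(y,x)$ in $R_{\breve a}$. Make $p$ true at $x$ iff the literal $p$ occurs in one of the two types at $x$. We show that $\bbA$ holds at the root; the argument for $\bbB$ is the same.

Consider the positions $(\gamma,x)$ with $\gamma\in t_x$. Two of them at equal or adjacent nodes can be compared, using the type or the link there. Let $H$ be the graph on these positions that contains all moves of $\forall$ and, at each position of $\exists$, one move supplied by the definition of a type or a tableau. Links serve boxes in both directions, so $\forall$ cannot leave these positions. Every edge of $H$ from $u=(\gamma,x)$ to $v$ satisfies $u\rhd_{\Omega(\gamma)}v$. Finite matches in $H$ are won by $\exists$.

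A \emph{$j$-chain} is a sequence $u_0\succeq_ju_1\succeq_j\cdots$ of positions, consecutive ones being at equal or adjacent nodes. It is \emph{strict} if some step is $\succ_j$.

\claim{1} A finite $j$-chain can be shortened, keeping its endpoints and strictness, to one that has at most one step or follows a simple path of $T$ with one position per node.

\claimproof{1} If three consecutive positions lie at one node, or at the ends of one edge, delete the middle one by transitivity. Suppose that this is no longer possible and at least two steps remain. Then no step stays at a node or reverses the previous step. In a tree such a walk is a simple path.
\claimend

In particular, no strict chain leads from a position to itself. Suppose that an infinite path of $H$ has greatest recurring priority $2j-1$. Some tail of it is a $j$-chain with infinitely many strict steps. No position recurs on this tail, so it visits each node finitely often. Let $x_0$ be a node of least depth that it visits. After its last visit to $x_0$ it moves to a child $x_1$ and stays in the subtree of $x_1$. Continuing, we get a path $x_0x_1\cdots$ of $T$. By Claim~1, the last positions visited at these nodes form a $j$-descent, which is impossible. So $\exists$ wins all matches in $H$.

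In the finite case $T$ has a finite quotient that still satisfies $\bbA$ and $\bbB$. This is proved in the Appendix.
\end{proof}

\section{Determinization of the branch condition}

Since the preorders are total, descents can be searched for greedily. A \emph{cell} of \emph{level} $j\le d+1$ in a type is a pair $(j,K)$, where $K$ is an $\approx_j$-class. The cells of a nonempty type form a tree: the parent of $(j,K)$ is the cell of level $j+1$ that includes $K$. We compare cells through their elements.

Let $e$ be a link from $t$ to $t'$, and $C$ a cell of level $j$ in $t$. Consider the cells $C'$ of level $j$ in $t'$ such that $C\succeq_jC'$ and, if $j\le d$, $C\approx_{j+1}C'$. If there are any, let $e(C)$ be the $\succeq_j$-greatest. We say that $C$ \emph{drops} if $C\succ_je(C)$. The definition gives:
\begin{equation}\label{e:par}
\text{if $e(C)$ is defined and $C$ has parent $P$, then $e(P)$ is the parent of $e(C)$ and $P$ does not drop.}
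\end{equation}
Hence two cells whose images have the same parent also have the same parent. A \emph{thread} on a branch $e_0e_1\cdots$ is an infinite sequence of cells $(C_i)_{i\ge i_0}$ with $C_{i+1}=e_i(C_i)$.

\begin{lemma}\label{l:thread}
A branch has a descent iff some thread on it drops infinitely often.
\end{lemma}

\begin{proof}
Choosing an element from each cell of such a thread gives a descent.

Conversely, let $(\gamma_i)$ be a $j$-descent with $j$ maximal. After discarding a prefix we have $\gamma_i\approx_{j+1}\gamma_{i+1}$ for all $i$. The cell of level $j$ containing any $\gamma_l$ starts a thread $(C_i)_{i\ge l}$ with $C_i\succeq_j\gamma_i$ and $C_i\approx_{j+1}\gamma_i$ throughout. Indeed, if this holds at $i$, then the cell of $\gamma_{i+1}$ is a candidate for $e_i(C_i)$, and so it holds at $i+1$.

Suppose that each of these threads drops only finitely often, and take one of them, $(C_i)$. Choose $l$ after its last drop with $\gamma_l\succ_j\gamma_{l+1}$, and start a thread $(C'_i)$ at $\gamma_{l+1}$. Then $C_{l+1}\approx_jC_l\succeq_j\gamma_l\succ_jC'_{l+1}$, and inductively $C_{i+1}\approx_jC_i\succ_jC'_i\succeq_jC'_{i+1}$. So the new thread stays strictly below the old one. Repeating this produces $n+1$ cells of level $j$ in a single type, a contradiction.
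\end{proof}

In the finite case we give each type a second tree of cells, and define its images and drops with the orders reversed. In both cases, then, a branch is bad iff some thread drops infinitely often. A type has at most $M:=2n(d+1)$ cells.

A \emph{tracking automaton} has finitely many states. Each state has a type, and each type belongs to some state. For a state $\sigma$ and a link $e$ from its type, there is one transition, to a state $\sigma e$ whose type is the target of $e$. We speak of the vertices of $\sigma$ and the links from $\sigma$ when we mean those of its type.

\begin{theorem}\label{t:det}
There are tracking automata with the following properties, for runs from any state.
\begin{enumerate}
\item The first has $2^{O(n\log n)}$ states and a Rabin condition that holds exactly on bad branches.
\item The second has $2^{O(dn\log n)}$ states and priorities on its transitions. The greatest recurring priority is even exactly on good branches.
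\end{enumerate}
\end{theorem}

\begin{proof}
Partition the cells of each type into \emph{groups}. For the first automaton a group consists of all children of one cell, or of a root alone. For the second, all cells form one group. A state is a type together with a numbering $1,2,\dots$ of each group.

On reading $e$, number each group of the target as follows. Cells with an $e$-preimage come first, ordered by the least number of a preimage. The others follow in a fixed order. By \eqref{e:par}, the preimages of the cells of a group all lie in one group. So there are no ties, and the number of $e(C)$ is at most that of $C$. Along a thread the number is therefore eventually constant.

1) A state is determined by its type and the induced order of the at most $n$ leaves in each tree. This gives at most $(n!)^2$ states per type. The \emph{address} of a cell specifies its tree and lists the numbers on the way from the root to the cell. By \eqref{e:par} the ancestors along a thread form threads, so the address along a thread is eventually constant. Let $F_\alpha$ consist of the transitions that map a cell with address $\alpha$ to a cell with address $\alpha$, and $G_\alpha$ of those in which this cell also drops. The pairs $(F_\alpha,G_\alpha)$ form the required condition.

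2) There are at most $M!=2^{O(dn\log n)}$ states per type. Say that a transition \emph{fixes} $i$ if it maps cell number $i$ to cell number $i$. It then fixes all $i'<i$, since the least preimage numbers of the target cells $1,\dots,i$ increase strictly and are at most $i$. For a transition, let $i\le M+1$ be least such that $i$ is not fixed or cell $i$ drops. Give it priority $2(M+1-i)+1$ if $i$ is fixed, and $2(M+1-i)+2$ otherwise. The greatest recurring priority is odd iff some $i$ is eventually always fixed and drops infinitely often. This holds iff the branch is bad.
\end{proof}

\section{Interpolation}

Throughout this section $\bbA$ and $\bbB$ are parity formulas for $\phi$ and $\ol\psi$, as given by Fact~\ref{f:tr}. We build interpolants as parity formulas and translate them back by the same fact.

\subsection{Lyndon interpolation}

\begin{theorem}\label{t:lyn}
If $\phi\vDash\psi$ and $|\phi|,|\psi|\le n$, then there is a Lyndon interpolant of size $2^{O(n\log n)}$.
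\end{theorem}

\begin{corollary}\label{c:beth}
An implicit definition $\phi(p)$ of size $n$ has an explicit definition of size $2^{O(n\log n)}$.
\end{corollary}

\begin{proof}
Take an interpolant for $\phi(p)\land p\vDash\phi(q)\to q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lyn}]
Prover and Builder play on pairs $(\sigma,\tau)$ of states of the Rabin automata for $\bbA$ and $\bbB$. Builder begins by choosing states that contain the respective initial vertices. If $\sigma$ and $\tau$ contain complementary literals, Prover wins. Otherwise Prover picks a diamond vertex $\gamma$ of $\sigma$ or of $\tau$, say with label $\dia a$. Builder replies with $a$-links $e$ from $\sigma$ and $f$ from $\tau$, such that the link on the side of $\gamma$ serves $\gamma$. Play continues at $(\sigma e,\tau f)$. A player who cannot move loses. Prover wins an infinite play iff its left or its right branch is bad, which is a Rabin condition.

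Suppose that Builder had a finite-memory winning strategy. Take the reachable combinations of a pair and a memory state as nodes, with one edge for each move of Prover and the reply to it. This is a finite joint tableau, so Lemma~\ref{l:tomod} contradicts $\phi\vDash\psi$. By Fact~\ref{f:games}, Prover has a positional winning strategy. Let $\Gamma$ be the multigraph of pairs reachable under it, with an edge for each reply $(e,f)$. Every infinite path in $\Gamma$ satisfies a left or a right Rabin pair.

\claim{1} The edges of $\Gamma$ can be given priorities so that on every infinite path, the left branch is bad if the greatest recurring priority is odd, and the right branch is bad if it is even.

\claimproof{1} We prove this for all subgraphs, by induction on the number of edges. Strongly connected components can be treated separately, with priority $0$ on the edges between them. In a component with at least one edge, take a path on which all edges recur. It satisfies some pair $(F,G)$. So all edges of the component lie in $F$, and some lie in $G$. Apply the induction hypothesis to the component without its $G$-edges. Then give the $G$-edges one greater priority, which is odd for a left pair and even for a right pair. A path with infinitely many $G$-edges satisfies $(F,G)$, and all other paths are covered by the induction hypothesis.
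\claimend

The interpolant $\theta$ has a vertex $\theta_{\sigma,\tau}$ for each pair in $\Gamma$. Its initial vertex is $\bigvee_\sigma\bigwedge_\tau\theta_{\sigma,\tau}$, ranging over Builder's opening choices. If there is a literal $\ell$ in $\sigma$ with $\ol\ell$ in $\tau$, put $\theta_{\sigma,\tau}:=\ell$. Otherwise Prover picks a $\dia a$-vertex, and we put
\[
\theta_{\sigma,\tau}:=
\begin{cases}
\dia a\bigvee_e\bigwedge_f\theta_{\sigma e,\tau f}&\text{if it is in $\sigma$, and $\tau$ has an $[a]$-vertex,}\\
\bot&\text{if it is in $\sigma$, and $\tau$ has no $[a]$-vertex,}\\
[a]\bigvee_e\bigwedge_f\theta_{\sigma e,\tau f}&\text{if it is in $\tau$, and $\sigma$ has an $[a]$-vertex,}\\
\top&\text{if it is in $\tau$, and $\sigma$ has no $[a]$-vertex.}
\end{cases}
\]
Here $e$ and $f$ range independently over the links allowed to Builder. Each conjunct is reached through an auxiliary vertex that carries the priority of the edge $(e,f)$. All other priorities are $0$. There are $2^{O(n\log n)}$ vertices. Every symbol of $\theta$ occurs in $\bbA$, and its dual occurs in $\bbB$. So it belongs to $\Sym(\phi)\cap\Sym(\psi)$.

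\claim{2} $\phi\vDash\theta\vDash\psi$.

\claimproof{2} Given a pointed model of $\phi$, take the tableau of Lemma~\ref{l:totab}. Player $\exists$ ensures that $\sigma$ has type $t_s$ at every position $(\theta_{\sigma,\tau},s)$ that is reached. She can arrange this at the start. If $\theta_{\sigma,\tau}$ is a literal or $\top$, she wins. At a diamond she follows a tableau edge that serves Prover's vertex, and chooses its link as $e$. At a box she chooses the link on the edge that $\forall$ has taken. In an infinite match the left branch is a path of the tableau, so it is good, and she wins by Claim~1.

It remains to exclude the second case of the definition, where $\theta_{\sigma,\tau}=\bot$. There Builder could answer Prover with the link on a tableau edge from $s$, together with the idle link. From then on the right type is empty, Prover can only pick left diamonds, and Builder can keep answering in this way. No complementary literals appear, and in an infinite play both branches are good. This would defeat Prover's winning strategy.

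Symmetrically, in a pointed model of $\ol\psi$, player $\forall$ wins the game for $\theta$ by choosing $\tau$ and $f$ according to a tableau for $\bbB$.
\claimend
This proves the theorem.
\end{proof}

\begin{proposition}\label{p:af}
In the general case, if $\phi$ and $\psi$ in Theorem~\ref{t:lyn} are alternation-free, then the interpolant can be chosen alternation-free, with the same size bound.
\end{proposition}

\begin{proof}
Take $d=1$ and priorities in $\{1,2\}$. Now call a branch bad if it has any thread of level $1$. By Lemma~\ref{l:thread} good branches still have no descents, so Lemma~\ref{l:tomod} still applies. Badness is expressed by the Rabin pairs $(F_\alpha,F_\alpha)$, for addresses $\alpha$ of level $1$. Repeat the construction of $\theta$. Claim~1 now gives all edges within a component the same priority. So the priorities of $\theta$ can be made constant on components, and Fact~\ref{f:tr} yields an alternation-free formula.

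Every satisfiable formula has a model in which all states have finitely many neighbours: in Lemma~\ref{l:totab} keep one outgoing edge per diamond, and unfold as in Lemma~\ref{l:tomod}. It therefore suffices to prove Claim~2 for such models $\bbS,s_0$. Let $\bbA$ hold there. Let $T$ be the tree of finite paths from $s_0$ along all actions, including converses, viewed as a model with the valuation inherited from $\bbS$. Lift a positional winning strategy of $\exists$ to $T$, answering diamonds by moves to children.

For a position $u$ lying over a winning position, consider the partial matches from $u$ that follow this strategy and have priority $1$ at all positions except possibly the last. By K\"onig's Lemma there are finitely many. Let $m(u)$ be the maximum, over these matches, of the number of moves plus the depth of the last node. Then $m$ is a signature, and $m(\gamma,x)$ is at least the depth of $x$. Define types and links from $m$, using only the edges from parents to children. Values of $m$ do not increase along a thread of level $1$, so no path of $T$ carries such a thread. We thus have a tableau in the new sense. The proof of Claim~2 goes through, with $\exists$ remembering the path taken in $\bbS$ as a node of $T$. The same applies to $\bbB$ and $\forall$.
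\end{proof}

\subsection{Uniform interpolation}

\begin{theorem}\label{t:uni}
If $\phi$ has size at most $n$ and alternation depth at most $d$, then it has a uniform Lyndon interpolant of size $2^{O(dn\log n)}$ for each $\Sigma\subseteq\Sym(\phi)$.
\end{theorem}

\begin{proof}
Call a type \emph{live} if it occurs in a tableau for $\bbA$. By taking a finite disjoint union, fix a tableau $P$ in which all live types occur. For each state $\sigma$ of the parity automaton of Theorem~\ref{t:det} whose type is live, put
\[
\theta_\sigma:=\bigwedge_{\substack{\ell\text{ a literal of }\sigma\\ \ell\in\Sigma}}\ell\ \land
\bigwedge_{\substack{\gamma\text{ a }\dia a\text{-vertex of }\sigma\\ \dia a\in\Sigma}}\dia a\bigvee_{e\text{ serves }\gamma}\theta_{\sigma e}\ \land
\bigwedge_{[a]\in\Sigma}[a]\bigvee_e\theta_{\sigma e}.
\]
Here $e$ ranges over the $a$-links from $\sigma$ to live types. Each disjunct is reached through an auxiliary vertex with the priority of the transition, and other priorities are $0$. The initial vertex of $\theta$ is the disjunction of those $\theta_\sigma$ for which $\sigma$ contains the initial vertex of $\bbA$. The size and the symbols of $\theta$ are as required.

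In a model of $\phi$, player $\exists$ wins the game for $\theta$ by following the tableau of Lemma~\ref{l:totab}, as in Claim~2 above. All its types are live and all its paths are good. Hence $\phi\vDash\theta$.

Now let $\Sym(\phi)\cap\Sym(\psi)\subseteq\Sigma$, and suppose that $\theta\land\ol\psi$ holds at $\bbS,s_0$, with $\bbS$ finite in the finite case. We show that $\phi\nvDash\psi$. Fix a positional strategy for $\exists$ that wins from all her winning positions in the game for $\theta$. Let $Q$ be the tableau for $\bbB$ on $\bbS$ given by Lemma~\ref{l:totab}, with types $t_s$.

We build a joint tableau. It contains a copy of $P$, with empty types and idle links on the right, and a copy of $Q$, with empty types and idle links on the left. It also has a node $(\sigma,s)$ for each winning position $(\theta_\sigma,s)$, with the type of $\sigma$ on the left and $t_s$ on the right. This node gets one edge for each $\dia a$-vertex $\gamma$ in either type.
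\begin{itemize}
\item \emph{$\gamma$ is on the left and $\dia a\in\Sigma$.} For the conjunct of $\gamma$, the strategy chooses a state $s'$ and a link $e$. Add an edge to $(\sigma e,s')$ that carries $e$ and the $a$-link of $Q$ from $s$ to $s'$.
\item \emph{$\gamma$ is on the left and $\dia a\notin\Sigma$.} Then $\dia a\notin\Sym(\psi)$, so $\bbB$ has no $[a]$-vertex. In $P$, take an $a$-edge that starts at the type of $\sigma$ and serves $\gamma$. Add an edge to its target that carries its link and the idle link.
\item \emph{$\gamma$ is on the right and $[a]\in\Sigma$.} Take an $a$-edge of $Q$ from $s$ to some $s'$ that serves $\gamma$. If $\forall$ chooses the conjunct of $[a]$ and moves to $s'$, the strategy answers with a link $e$. Add an edge to $(\sigma e,s')$ that carries $e$ and the link from $Q$.
\item \emph{$\gamma$ is on the right and $[a]\notin\Sigma$.} As $[a]\in\Sym(\psi)$, there is no $[a]$-vertex in $\bbA$. With $s'$ as in the previous case, add an edge to the node $s'$ of $Q$ that carries the idle link and the link from $Q$.
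\end{itemize}
Suppose that a literal $\ell$ is in $\sigma$ and $\ol\ell$ is in $t_s$. Then $\ell\in\Sym(\phi)\cap\Sym(\psi)\subseteq\Sigma$, so both $\ell$ and $\ol\ell$ hold at $s$, which is absurd.

An infinite path that enters $P$ or $Q$ stays there, and both its branches are good. On any other infinite path, the right branch comes from $Q$ and the left branch comes from a match won by $\exists$, so again both are good. We have a joint tableau, finite in the finite case, in which some node $(\sigma,s_0)$ contains both initial vertices. Lemma~\ref{l:tomod} gives $\phi\nvDash\psi$.
\end{proof}

\section{Lower bounds}\label{s:low}

We use one action $a$, and write $\Diamond,\Box,\Diamond^-,\Box^-$ for $\dia a,[a],\dia{\breve a},[\breve a]$. We abbreviate $\Box(p\to\chi)$ to $\Box_p\chi$, and $\Box^-(p\to\chi)$ to $\Box^-_p\chi$. All implications that we prove hold over arbitrary models, and all models that we construct are finite. So the results apply in both cases.

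A \emph{flower} is a model with a \emph{centre} $s_0$ whose other states are partitioned into \emph{petals}, with no edges between different petals.

\begin{lemma}\label{l:petal}
Let $\theta$ hold at the centre of a flower. For all but at most $|\theta|$ petals, $\theta$ still holds at the centre after that petal is deleted.
\end{lemma}

\begin{proof}
Take a parity formula for $\theta$ with at most $|\theta|$ vertices, and a positional winning strategy for $\exists$. From the positions $(\gamma,s_0)$ the strategy moves into at most $|\theta|$ petals. Deleting any other petal removes none of her moves from the remaining positions, and only restricts $\forall$.
\end{proof}

We say that $\bbS'$ \emph{covers} $\bbS$ via a map $g$ if $g$ preserves the truth values of all propositions other than $p$, and maps the successors and the predecessors of each state $s$ onto those of $g(s)$. Such a map is a two-way bisimulation for these propositions. So $s$ and $g(s)$ satisfy the same $p$-free formulas.

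\subsection{Craig interpolants and explicit definitions}

Fix $k\ge2$. We encode $k\times k$ matrices of bits by trees of depth two. The propositions $r_i$ and $c_j$ give the row and column of an entry, $b$ gives its bit, and $l$ distinguishes two families of matrices. For a propositional formula $\beta$ put
\[
\mathsf{acyc}_p(\beta):=\Box_p^3\,\mu z.\bigwedge_{i\le k}\Big(\big(\beta\land r_i\to(\Box^-_p)^3\Box_p^3(\ol\beta\land r_i\to z)\big)\land\big(\ol\beta\land c_i\to(\Box^-_p)^3\Box_p^3(\beta\land c_i\to z)\big)\Big).
\]
Let $s$ satisfy $p$, and consider the states reached from $s$ by three $a$-steps through $p$-states. Draw an arrow from each $\beta$-state to each $\ol\beta$-state that shares a row with it, and from each $\ol\beta$-state to each $\beta$-state that shares a column with it. If $\mathsf{acyc}_p(\beta)$ holds at $s$, these arrows have no cycle. In particular, two such states that share a row and a column agree on $\beta$. Conversely, if the $p$-states connected to $s$ through $p$-states form a finite tree rooted at $s$, and the arrows have no cycle, then $\mathsf{acyc}_p(\beta)$ holds at $s$.

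With $\mathsf{full}_p:=p\land\Box(p\land\Box p)$, define
\begin{align*}
\mathsf{total}&:=\textstyle\bigwedge_i\Diamond\Box r_i\ \land\ \Box\bigwedge_j\Diamond(c_j\land l),\\
\mathsf{pick}_q&:=\textstyle q\land\Diamond\big(q\land\Diamond(q\land\ol l\land\bigvee_ir_i\land\bigvee_jc_j)\big),\\
\xi_k(p)&:=\Box\Big(l\to\mathsf{full}_p\land\mathsf{total}\land\Diamond^-\big(p\land\mathsf{acyc}_p(b)\land\Diamond(\ol l\land\mathsf{full}_p)\big)\Big),\\
\zeta_k(q)&:=\Diamond\Big(l\land\mathsf{full}_q\land\Box^-\big(q\land\mathsf{acyc}_q(b\leftrightarrow l)\land\Box(\ol l\to\mathsf{pick}_q)\big)\Big).
\end{align*}
These formulas are alternation-free and have length $O(k)$. Informally, $\xi_k$ certifies that every $l$-matrix equals some $\ol l$-matrix, and $\zeta_k$ certifies that some $l$-matrix differs from all of them.

\begin{proposition}\label{p:lowcraig}
We have $\xi_k(p)\vDash\ol{\zeta_k(q)}$, and every Craig interpolant has size at least $k!$. The formula $(\ol p\land\xi_k(p))\lor(p\land\zeta_k(p))$ is an implicit definition, and every explicit definition for it has size at least $k!$.
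\end{proposition}

\begin{proof}
Suppose that $\xi_k(p)\land\zeta_k(q)$ holds at some state. Take the successor $u$ given by $\zeta_k$. Then take the predecessor $s$ of $u$ and the successor $u'$ of $s$ given by $\xi_k$. The state $u'$ satisfies $\mathsf{pick}_q$, which gives a state $x'$ two steps further that satisfies $\ol l\land r_i\land c_j$ for some $i,j$. By $\mathsf{total}$, some state $x$ two steps from $u$ satisfies $l\land r_i\land c_j$. Both $x$ and $x'$ are reached from $s$ by three steps through states satisfying $p\land q$. So they agree on $b$ and on $b\leftrightarrow l$, although they disagree on $l$. This contradiction proves the implication. It also shows that the second formula is an implicit definition.

For a permutation $\pi$ of $\{1,\dots,k\}$, take a tree whose root has $k$ children, each with $k$ children. The $j$-th child of the $i$-th child satisfies $r_i$ and $c_j$, and it satisfies $b$ iff $j\le\pi(i)$. Let $L_\pi$ and $R_\pi$ be copies of this tree with $l$ true and false everywhere, respectively. Let $\bbS$ be the flower with all these trees as petals, and an edge from $s_0$ to each root. Note that
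\begin{equation}\label{e:acyc}
\text{on a set of entries $(i,j)$ at which $\beta$ holds iff $j\le\pi(i)$, the arrows have no cycle.}
\end{equation}
Indeed, the two kinds of arrows alternate, the first kind increases the column, and the second preserves it.

Let $\bbS'$ consist of a copy $\bbS_\pi$ of $\bbS$ for each $\pi$, and a new copy $s^*$ of the centre with edges to the roots of $L_\pi$ and $R_\pi$ in $\bbS_\pi$, for all $\pi$. In $\bbS_\pi$ make $p$ true exactly at the centre and on $L_\pi$ and $R_\pi$. Make $p$ false at $s^*$. Then $\bbS'$ covers $\bbS$, and by \eqref{e:acyc} the state $s^*$ satisfies $\ol p\land\xi_k(p)$. So any Craig interpolant $\theta$ holds at $\bbS,s_0$.

Next delete any one petal $R_\pi$ from $\bbS$. Make $q$ true at $s_0$ and on $L_\pi$. In each remaining $R_\rho$, make it true on the path to one entry whose bit differs from the corresponding bit of $L_\pi$. At the entries $(i,j)$ satisfying $q$, the formula $b\leftrightarrow l$ holds iff $j\le\pi(i)$. By \eqref{e:acyc}, $s_0$ now satisfies $q\land\zeta_k(q)$, so it falsifies $\theta$. Lemma~\ref{l:petal} gives $|\theta|\ge k!$.

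The negation of an explicit definition is likewise true at $\bbS,s_0$ and false after any $R_\pi$ is deleted; for the latter, use $p$ in place of $q$. So the same bound applies to it.
\end{proof}

\subsection{Uniform interpolants}\label{s:lowuni}

A \emph{strongest $p$-free consequence} of $\phi$ is a $p$-free consequence of $\phi$ that implies all the others. Any uniform interpolant that removes just $p$ is of this kind, whether or not it respects polarities.

\begin{proposition}\label{p:lowuni}
For $k\ge2$ and $h\ge1$ there is a one-way formula $\phi_{k,h}$, of length $O(k+h)$ and alternation depth at most $2h+3$, all of whose strongest $p$-free consequences have size at least $(k!)^h$.
\end{proposition}

\begin{proof}
An \emph{arc} is a triple $(c,i,j)$ with a \emph{level} $1\le c\le h$, a \emph{tail} $i$ and a \emph{head} $j\ne i$, where $1\le i,j\le k$. An \emph{ordering} is a tuple $L=(<_1,\dots,<_h)$ of linear orders on $\{1,\dots,k\}$. It \emph{satisfies} $(c,i,j)$ if $j<_ci$.

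Let $\bbS$ be the flower with the following petal for each of the $(k!)^h$ orderings $L$. The centre has a successor $s_L$. For each arc \emph{not} satisfied by $L$, a path leads from $s_L$ through four new states back to the centre. We view $\bbS$ as a game in which player I moves at the centre and player II elsewhere. Passing through the arc $(c,i,j)$ \emph{sends} $2c-1$ to channel $i$ and $2c$ to channel $j$. Player II wins if on some channel the greatest recurring number is odd. This is a Rabin condition.

\claim{1} Player I has a finite-memory winning strategy.

\claimproof{1} Otherwise II has a positional winning strategy, which selects one arc at each $s_L$. If the selected arcs of each level formed an acyclic graph, some ordering $L$ would satisfy them all. But $L$ does not satisfy the arc selected at $s_L$. So the selected arcs of some level $c$ contain a cycle. By visiting the corresponding petals in turn, I ensures that the greatest recurring number is $2c$ on every channel used. This defeats the strategy.
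\claimend

\claim{2} An infinite sequence of arcs that are all satisfied by one ordering $L$ is winning for II.

\claimproof{2} Let $c$ be the greatest level of a recurring arc, and let $i$ be the $<_c$-greatest tail of a recurring arc of level $c$. Then $i$ is not the head of such an arc. So the greatest recurring number on channel $i$ is $2c-1$.
\claimend

Label the centre with a proposition $o$, leave the states $s_L$ unlabelled, and label the four states of an arc $(c,i,j)$ with the sets of propositions
\[
\{\mathsf{in}_i,\mathsf{num}_{2c-1}\},\quad\{\mathsf{out}_i\},\quad\{\mathsf{in}_j,\mathsf{num}_{2c}\},\quad\{\mathsf{out}_j\}.
\]
Define
\begin{align*}
\mathsf{str}(p,\beta)&:=\nu x.\,p\land\Diamond p\land(\beta\lor\Box p)\land\Box_px,\\
W&:=\nu x_{2h}\mu x_{2h-1}\cdots\nu x_2\mu x_1\nu z.\bigwedge_{c\le2h}(\mathsf{num}_c\to\Box_px_c)\land\bigwedge_{i\le k}\Big(\mathsf{out}_i\to\nu y.\big((\mathsf{in}_i\to z)\land(\ol{\mathsf{in}_i}\to\Box_py)\big)\Big),\\
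\phi_{k,h}&:=\mathsf{str}(p,o)\land\nu x.(W\land\Box_px).
\end{align*}
The bounds on length and alternation depth are clear.

Consider the evaluation of $W$ along a path of $p$-states whose labels spell a sequence of arcs, as in a play. All disjunctions have a literal on one side, so $\exists$ has no real choices. From a state labelled $\mathsf{out}_i$, a continuing match waits in $y$ for the next state labelled $\mathsf{in}_i$. There it reads some $\mathsf{num}_c$, and it regenerates $x_c$ at the following state, which is again labelled $\mathsf{out}_i$. So an infinite match follows a single channel, and regenerates $x_c$ for just the numbers $c$ sent to it. Hence $\forall$ can refute $W$ along some suffix of the path iff the sequence is winning for II.

Let $\bbS'$ consist of a copy of $\bbS$ in which $p$ is false, and the graph of pairs (state, memory) reachable under the strategy of Claim~1, in which $p$ is true. Give each pair an incoming edge from every predecessor of its state in the copy of $\bbS$. If its state is the centre, also give it an edge to every successor in that copy. Then $\bbS'$ covers $\bbS$. The infinite $p$-paths from the initial pair are plays won by I, so this pair satisfies $\phi_{k,h}$. Therefore a strongest $p$-free consequence $\theta$ holds at $\bbS,s_0$.

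Identify each set of labels with the conjunction of literals that describes it completely, over the propositions of $\phi_{k,h}$ other than $p$. Write $\lambda_o$ and $\lambda_\varnothing$ for the labels of $s_0$ and $s_L$, and $\lambda^1,\dots,\lambda^4$ for those of an arc $\lambda$. For an ordering $L$ put
\[
\kappa_L:=\nu x.\,\lambda_o\land\Box\Big(\lambda_\varnothing\land\bigvee_{L\text{ satisfies }\lambda}\Diamond(\lambda^1\land\Diamond(\lambda^2\land\Diamond(\lambda^3\land\Diamond(\lambda^4\land\Diamond x))))\Big).
\]
In a model of $\phi_{k,h}\land\kappa_L$, follow $\Diamond p$ at $o$-states and the diamonds of $\kappa_L$ elsewhere. This gives an infinite $p$-path that spells arcs satisfied by $L$. By Claim~2, $W$ fails somewhere on it, a contradiction. So $\phi_{k,h}\vDash\ol{\kappa_L}$, and thus $\theta\vDash\ol{\kappa_L}$.

For each $L'\ne L$ some arc is satisfied by $L$ but not by $L'$. So $\kappa_L$ holds at $s_0$ once the petal of $L$ is deleted, and $\theta$ then fails. Lemma~\ref{l:petal} gives $|\theta|\ge(k!)^h$.
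\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Items 1 and 2 are Theorem~\ref{t:lyn}, Corollary~\ref{c:beth} and Theorem~\ref{t:uni}. For item 3 let $k=\lfloor\varepsilon n\rfloor$, where $\varepsilon>0$ is a small constant and $n$ is large. Proposition~\ref{p:lowcraig} deals with Craig interpolants and explicit definitions. Its proof applies equally to a strongest $p$-free consequence of $\xi_k(p)$, with $q$ chosen fresh, and this settles uniform interpolants for $d\le4$. For $d\ge5$ apply Proposition~\ref{p:lowuni} with $h=\min\{k,\lfloor(d-3)/2\rfloor\}$.
\end{proof}

\begin{corollary}\label{c:oneway}
In $\Lone$, the worst-case sizes of Craig and of uniform interpolants are $2^{\Theta(n\log n)}$ and $2^{\Theta(n^2\log n)}$, respectively.
\end{corollary}

\begin{proof}
The upper bounds follow because Lyndon interpolants of one-way formulas are one-way. The uniform lower bound follows because $\phi_{k,h}$ and $\kappa_L$ are one-way.

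For the Craig lower bound take the flower above with $h=1$, and label the first state of the arc $(1,i,j)$ with $\mathsf{tl}_i$ and $\mathsf{hd}_j$. Consider the following formulas of length $O(k)$, the second of which imitates Michel's automaton~\cite{Michel}:
\begin{align*}
\alpha:={}&\textstyle\mathsf{str}(p,o)\land\nu x\mu y.\big((\bigvee_i\mathsf{tl}_i\land\Box_px)\lor(\bigwedge_i\ol{\mathsf{hd}_i}\land\Box_py)\big)\\
&\textstyle\land\bigwedge_i\nu x\mu y\nu z.\big((\mathsf{hd}_i\land\Box_px)\lor\Box_py\lor(\ol{\mathsf{tl}_i}\land\Box_pz)\big),\\
\alpha':={}&\textstyle\mathsf{str}(q,\ol o)\land\nu z.\Big(\Box_qz\land\mu x.\bigwedge_j\big(\mathsf{hd}_j\to\Box_q\nu y.((\mathsf{tl}_j\to x)\land\Box_qy)\big)\Big).
\end{align*}
The formula $\alpha$ says of every infinite $p$-path that some tail recurs, that each state with a head has a tail, and that each recurring tail recurs as a head. So the recurring (tail, head) pairs contain a cycle. The formula $\alpha'$ says that no $q$-path has an infinite subsequence in which a head of each state is a tail of the next. The two $\mathsf{str}$ conjuncts together give an infinite path within $p\land q$. Hence $\alpha\vDash\ol{\alpha'}$.

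Now $\alpha$ holds at the initial pair of $\bbS'$. After the petal of $L$ is deleted from $\bbS$, the formula $\alpha'$ holds at $s_0$ if we make $q$ false exactly on the arcs not satisfied by $L$, since tails then decrease along any such subsequence. By Lemma~\ref{l:petal}, every Craig interpolant has size at least $k!$.
\end{proof}

\section{Conclusions and Questions}

Up to a constant factor in the exponent, we have determined the size of Craig, Lyndon and uniform interpolants and of explicit definitions in $\Ltwo$, for every alternation depth. Three questions remain open here.
\begin{enumerate}
\item Our lower bounds also apply to the length of interpolants, but our upper bounds do not, since length can be exponential in size. Is doubly exponential length necessary?
\item The signature used in Proposition~\ref{p:af} is unbounded. Does that proposition hold in the finite case?
\item Can an interpolant of size $2^{O(n\log n)}$ be extracted from a suitable proof in the cyclic calculus of~\cite{KV}?
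\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AELMV} B. Afshari, S. Enqvist, G. E. Leigh, J. Marti and Y. Venema, ``Proof systems for two-way modal $\mu$-calculus,'' \emph{J. Symb. Log.} 90(3), 2025.
\bibitem{AL} B. Afshari and G. E. Leigh, ``Lyndon interpolation for modal $\mu$-calculus,'' in \emph{TbiLLC 2019}, Springer, 2022.
\bibitem{BBV} M. Benedikt, P. Bourhis and M. Vanden Boom, ``Definability and interpolation within decidable fixpoint logics,'' \emph{Log. Methods Comput. Sci.} 15(3), 2019.
\bibitem{Boj} M. Boja\'nczyk, ``Two-way alternating automata and finite models,'' in \emph{ICALP}, 2002.
\bibitem{CZ} Y. Cai and T. Zhang, ``Can nondeterminism help complementation?'' in \emph{GandALF}, 2012.
\bibitem{CPPST} A. Casares, M. Pilipczuk, M. Pilipczuk, U. S. Souza and K. S. Thejaswini, ``Simple and tight complexity lower bounds for solving Rabin games,'' arXiv:2310.20433, 2023.
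\bibitem{CKW} B. ten Cate, L. Kuijer and F. Wolter, ``The size of interpolants in modal logics,'' arXiv:2511.04577, 2025.
\bibitem{DH} G. D'Agostino and M. Hollenberg, ``Logical questions concerning the $\mu$-calculus,'' \emph{J. Symb. Log.} 65, 2000.
\bibitem{DD} S. Demri and D. D'Souza, ``An automata-theoretic approach to constraint LTL,'' \emph{Inf. Comput.} 205, 2007.
\bibitem{EJ} E. A. Emerson and C. S. Jutla, ``The complexity of tree automata and logics of programs,'' \emph{SIAM J. Comput.} 29, 1999.
\bibitem{French} T. French, \emph{Bisimulation Quantifiers for Modal Logics}, PhD thesis, University of Western Australia, 2006.
\bibitem{GTW} E. Gr\"adel, W. Thomas and T. Wilke, eds., \emph{Automata, Logics, and Infinite Games}, LNCS 2500, 2002.
\bibitem{JW} D. Janin and I. Walukiewicz, ``Automata for the modal $\mu$-calculus and related results,'' in \emph{MFCS}, 1995.
\bibitem{KV} J. Kloibhofer and Y. Venema, ``Interpolation for the two-way modal $\mu$-calculus,'' in \emph{LICS}, 2025, pp. 155--168; arXiv:2505.12899.
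\bibitem{Kozen} D. Kozen, ``Results on the propositional $\mu$-calculus,'' \emph{Theor. Comput. Sci.} 27, 1983.
\bibitem{KMV} C. Kupke, J. Marti and Y. Venema, ``Size matters in the modal $\mu$-calculus,'' arXiv:2010.14430, 2020. See also ``Succinct graph representations of $\mu$-calculus formulas,'' in \emph{CSL}, 2022.
\bibitem{Lyon} T. S. Lyon, ``Strong Lyndon interpolation for multi-modal logics with converses: a constructive approach with tree sequents,'' arXiv:2611.16481, 2026.
\bibitem{MV} J. Marti and Y. Venema, ``Focus-style proof systems and interpolation for the alternation-free $\mu$-calculus,'' arXiv:2103.01671, 2021.
\bibitem{Michel} M. Michel, ``Complementation is more difficult with automata on infinite words,'' manuscript, CNET, Paris, 1988.
\bibitem{Pit} N. Piterman, ``From nondeterministic B\"uchi and Streett automata to deterministic parity automata,'' \emph{Log. Methods Comput. Sci.} 3(3), 2007.
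\bibitem{Sano} K. Sano, ``Uniform interpolation of basic tense logic,'' arXiv:2606.31887, 2026.
\bibitem{SA} L. Santocanale and A. Arnold, ``Ambiguous classes in $\mu$-calculi hierarchies,'' \emph{Theor. Comput. Sci.} 333, 2005.
\bibitem{Sch} S. Schewe, ``Tighter bounds for the determinisation of B\"uchi automata,'' in \emph{FoSSaCS}, 2009.
\bibitem{SE} R. S. Streett and E. A. Emerson, ``An automata theoretic decision procedure for the propositional mu-calculus,'' \emph{Inf. Comput.} 81, 1989.
\bibitem{Vardi} M. Y. Vardi, ``Reasoning about the past with two-way automata,'' in \emph{ICALP}, 1998.
\bibitem{Wal} I. Walukiewicz, ``Pushdown processes: games and model-checking,'' \emph{Inf. Comput.} 164, 2001.
\end{thebibliography}

\appendix[The finite case of Lemma~\ref{l:tomod}]

We keep $T$, $H$ and Claim~1 from the proof of Lemma~\ref{l:tomod}. The tableau now has a finite number $g$ of nodes and out-degree at most some $\Delta\ge1$, and its paths have neither descents nor ascents.

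\claim{2} There is a bound $K$ such that, for each $j$, a finite path of $H$ with priorities at most $2j-1$ has at most $K$ positions of priority $2j-1$.

\claimproof{2} Such a path $\Pi$ is a $j$-chain. Call its positions of priority $2j-1$ \emph{marked}. The step leaving a marked position is strict. By Claim~1 the marked positions are distinct, so the set $X$ of their nodes has at least $1/n$ times as many elements as there are marked positions. Put $r:=ng+2$. We show that $|X|<(\Delta+1)^{r^2}$.

Suppose not. Starting at the root of $T$, repeatedly move to a child whose subtree contains the most nodes of $X$, until the current subtree contains just one. Each move divides this count by at most $\Delta+1$, so the count decreases at least $r^2$ times. Project each node of $T$ to the nearest node on the path $Y$ just traced. Each decrease yields a node of $X$ with a new projection. By the Erd\H os--Szekeres theorem there are marked positions $u_1,\dots,u_r$, in this order on $\Pi$, whose projections $y_1,\dots,y_r$ are strictly monotone along $Y$.

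For $2\le i\le r$, the path $\Pi$ must visit the node $y_i$ after $u_{i-1}$ and no later than $u_i$, say at the position $w_i$. For $i<r$, the part of $\Pi$ from $w_i$ to $w_{i+1}$ includes the step leaving $u_i$, so it is strict. As $r-1>ng$, two of the $w_i$ have the same vertex $\gamma$ and lie over the same tableau node. By Claim~1 a strict $j$-chain joins them along $Y$. So the tableau has a cycle along which a strict chain leads from $\gamma$ to $\gamma$, either forwards or backwards. Repeating this cycle gives a descent or an ascent, a contradiction.
\claimend

For a position $u$ of $H$, let $m(u)_j$ be the greatest number of positions of priority $2j-1$ on a finite path of $H$ from $u$ with priorities at most $2j-1$. If the priority of $u$ exceeds $2j-1$, let $m(u)_j=0$. Consider an edge of $H$ from $u$ to $v$, where $u$ has priority $c$. Then $m(u)_j\ge m(v)_j$ whenever $2j-1\ge c$, with strict inequality if $2j-1=c$. So $m$ is a signature for $\bbA$ on $T$, with values in $\{0,\dots,K\}^d$. In the same way we obtain a signature $m'$ for $\bbB$ with finitely many values.

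Identify two nodes $x,y$ of $T$ if they satisfy the same propositions and $m(\cdot,x)=m(\cdot,y)$ and $m'(\cdot,x)=m'(\cdot,y)$ as partial maps. Relate two classes by $R_a$ if some of their members are so related. The quotient is a finite model. Every move in it is the image of a move in $T$, and every move in $T$ has an image. Hence $m$ and $m'$ induce signatures on the quotient. By Fact~\ref{f:sig}, both $\bbA$ and $\bbB$ hold at the class of the root. \hfill$\square$

\end{document}
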